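\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{hyperref}

\title[Wronskians and lower bounds on $\om^2$]{Wronskians and lower bounds on the
self-intersection of the dualizing sheaf of an arithmetic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}

\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\X{\mathcal{X}}
\newcommand\B{\mathcal{B}}
\renewcommand\O{\mathcal{O}}
\newcommand\Bb{\overline{\mathcal{B}}}
\newcommand\Lb{\overline{\mathcal{L}}}
\newcommand\Mb{\overline{\mathcal{M}}}
\newcommand\Nb{\overline{\mathcal{N}}}
\newcommand{\om}{\overline{\omega}}
\newcommand{\ldot}{\,.\,}
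\newcommand{\eps}{\varepsilon}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\adeg}{\operatorname{\widehat{deg}}}

\begin{document}

\begin{abstract}
We give a short proof of the lower bound of K\"uhn and M\"uller for the self-intersection
$\om^2$ of the dualizing sheaf on a regular arithmetic surface. The small sections that the
argument needs are written down as Wronskians. This removes semistable reduction, the Hodge
index theorem and the arithmetic Nakai--Moishezon criterion from the proof, and one
hypothesis from the statement. On non-reduced fibers the multiplicities of the components
must be included in the definition of the bound; we show that it is false without them.
\end{abstract}
\maketitle

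\section{Introduction}\label{intro}

Throughout, $X$ is a smooth, projective, geometrically irreducible curve of genus $g>1$ over
a number field $K$, and $\pi:\X\to\Spec(\O_K)$ is any proper regular model, not necessarily
minimal or semistable. We write $\om$ for its relative dualizing sheaf with the Arakelov
metric.

Let $D\in\Div_\Q(X)$ have degree one and Zariski closure $D_\X$. K\"uhn and
M\"uller~\cite{KM} bound $\om^2$ from below in terms of two vertical $\Q$-divisors $V_D$ and
$U_D$, see Definition~\ref{UDef}. For any vertical $\Q$-divisor $U$ we put, in additive
notation,
\begin{align*}
 \Lb_{D,U}&=\om+2D_\X-U-(D_\X^2-V_D^2)F,\\
 \beta_{D,U}&=\frac{1-g}{g}(2V_D+U)^2+2(\om\ldot U),
\end{align*}
where $F$ is the class of the fiber at infinity, normalized by $(F\ldot D_\X)=1$. When
$U=U_D$ we write $\Lb_D$ and $\beta_D$. Our first result says that heights with respect to
these bundles are nonnegative.

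\begin{thm}\label{thm-ht}
If $U\le U_D$, then $(\Lb_{D,U}\ldot E)\ge0$ for every horizontal prime divisor $E$ on $\X$.
\end{thm}

A hermitian line bundle is \emph{relatively semipositive} if its intersection with every
vertical prime divisor is nonnegative.

\begin{prop}\label{prop-sq}
If $U\le U_D$ and $\Lb_{D,U}$ is relatively semipositive, then $\Lb_{D,U}^2\ge0$.
\end{prop}

Expanding the square gives the main theorem, \cite[Theorem~1.3]{KM}. The assumption made there
that $D_\X$ avoids a certain finite set of closed points $T(\X)$ is not needed.

\begin{thm}\label{thm-main}
Suppose that $(2g-2)D$ is a canonical $\Q$-divisor on $X$. If $\Lb_D$ is relatively
semipositive, then
\[
 \om^2\ge\beta_D.
\]
More generally, $\om^2\ge\beta_{D,U}$ for every $U\le U_D$ such that $\Lb_{D,U}$ is
relatively semipositive.
\end{thm}

One definition in~\cite{KM} has to be corrected. On a fiber $\sum b_i\Gamma_i$ we take
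$U_D=\sum b_i\gamma_{D,i}\Gamma_i$, whereas the formula printed there is
$U_D^\flat=\sum\gamma_{D,i}\Gamma_i$, with the same numbers $\gamma_{D,i}$. The two agree on
reduced fibers. Theorem~\ref{thm-main} contains the printed statement whenever
$\gamma_{D,i}\ge0$ on the multiple components, and this includes all applications made
in~\cite{KM}. For arbitrary $\X$ and $D$ the statement with $U_D^\flat$ is false, by
Proposition~\ref{counter}; with $U_D$ we prove it in full generality.

For completeness we also give a short proof of~\cite[Theorem~1.4]{KM}, which tells us when the
bound applies and is positive.

\begin{thm}\label{thm-red}
Let $D\in\Div_\Q(X)$ have degree one.
\begin{enumerate}[\upshape (i)]
\item If all fibers of $\X$ are reduced, then $\Lb_D$ is relatively semipositive.
\item The number $\beta_D$ is independent of $D$.
\item If $\X$ is minimal, then $\beta_D\ge0$, and $\beta_D=0$ exactly when all fibers are
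geometrically irreducible.
\end{enumerate}
\end{thm}

The argument in~\cite{KM} is modelled on work of Zhang~\cite{ZhangPos,ZhangAdm}. It passes to
a semistable model over an extension of $K$ and uses the Hodge index theorem to compare
$\Lb_D$ with the N\'eron--Tate height away from $T(\X)$. It then applies the arithmetic
Nakai--Moishezon criterion to perturbations of $\Lb_D$, in order to find small sections which
avoid $T(\X)$.

We replace all of this by one explicit sequence of sections, the Wronskians $w_d$ of the
linear systems $|dD|$. They are integral, and their sup norms and horizontal multiplicities
are bounded independently of $d$. The class of their divisors, divided by $d^2/2$, tends to
$\om+2D_\X-D_\X^2F$. Adding a vertical divisor to $dD_\X$ does not change the Wronskian on
$X$, and this forces $w_d$ to vanish along the fibers by the amount that accounts for $U_D$.
The only substantial result we quote is Faltings' Riemann--Roch theorem, together with the
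metrics in which it is stated.

Wronskians have a long history in this subject. Arakelov~\cite{Arakelov} used them to prove
the positivity of the dualizing sheaf over function fields. The closest precedent for our
method is due to Burnol~\cite{Burnol}, who used Weierstrass points of powers of a line bundle
to bound $\om^2$ from below on semistable arithmetic surfaces. De Jong~\cite{deJong} proved a
related bound, and expressed the norm of the canonical Wronskian by the theta function. Our
contribution is to run such an argument on an arbitrary regular model, to identify $U_D$ with
the forced vanishing of $w_d$, and to extract Theorem~\ref{thm-ht} from the same sections.

Section~\ref{vert} fixes notation and defines $V_D$ and $U_D$. Section~\ref{wron} establishes
the properties of Wronskians. We deduce Theorem~\ref{thm-ht} in Section~\ref{hts} and the
other three statements in Section~\ref{proofs}. Section~\ref{nonred}, on which nothing else
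depends, discusses $U_D^\flat$.

\section{The vertical divisors $V_D$ and $U_D$}\label{vert}

We use Arakelov's intersection pairing as in~\cite{Lang} and write $\equiv$ for numerical
equivalence. All metrics are admissible: for each embedding $\sigma:K\to\CC$, the curvature on
$X_\sigma$ is a multiple of the Arakelov probability measure $\mu_\sigma$. A divisor on $\X$
stands for its line bundle with the Arakelov metric. We have $(F\ldot\Mb)=\deg\mathcal{M}_K$
for every $\Mb$, and the fiber over a finite place $v$ satisfies $\X_v\equiv\log N(v)\,F$. If
$W$ is supported in $\X_v$, then $(\,\cdot\ldot W)_v=(\,\cdot\ldot W)/\log N(v)$ is the usual
intersection multiplicity.

In~\cite{KM} the vertical divisors are constructed over strict henselizations. Equivalently,
we can adjoin to $K$ a root of a monic polynomial of suitable degree which is irreducible
modulo each prime of bad reduction of $\X$. This keeps $\X$ regular and multiplies all
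arithmetic intersection numbers by the degree. So we assume that all components of all fibers
are geometrically irreducible.

Put $\kappa=\om/(2g-2)$ and write $\X_v=\sum_i b_i\Gamma_i$. On $\Q$-divisors supported in
$\X_v$ the intersection form is negative semidefinite with kernel $\Q\X_v$, see
\cite[Theorem~9.1.23]{Liu}. Hence there are such divisors $V_{D,v}$ and $V_i$, unique modulo
$\Q\X_v$, with
\begin{equation}\label{Vdef}
 (D_\X+V_{D,v}\ldot\Gamma_j)_v=(\kappa\ldot\Gamma_j)_v,\qquad
 (V_i\ldot\Gamma_j)_v=(\kappa\ldot\Gamma_j)_v-\frac{\delta_{ij}}{b_j}
 \qquad\text{for all }j.
\end{equation}
We take them to be zero if $\X_v$ is irreducible. These $V_i$ are the ones given by the
explicit formula in~\cite[Proposition~2.4]{KM}.

\begin{defn}\label{UDef}
With $\gamma_{D,i}=(V_{D,v})_v^2-(V_{D,v}-V_i)_v^2$, we set
\[
 V_D=\sum_vV_{D,v},\qquad U_D=\sum_v\sum_i b_i\gamma_{D,i}\Gamma_i.
\]
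\end{defn}

Until the end of the proof of Theorem~\ref{thm-main} we fix $U\le U_D$ and write
\[
 \Lb=\Lb_{D,U},\qquad R=U-\sum_v(V_{D,v})_v^2\,\X_v.
\]
The definitions then read
\begin{equation}\label{LR}
 \Lb+R\equiv\om+2D_\X-D_\X^2F,\qquad \ord_{\Gamma_i}R\le-b_i(V_{D,v}-V_i)_v^2.
\end{equation}

\section{Wronskians of hermitian line bundles}\label{wron}

Let $\lambda(\B)=\det H^0(\B)\otimes\det H^1(\B)^{-1}$ be the determinant of cohomology of a
line bundle $\B$ on $\X$ or on $X_\sigma$. We quote the following from
\cite[\S\S3--4]{Faltings}; see \cite[\S V.3 and Chapter~VI]{Lang} for arbitrary regular models.

\begin{thm}[Faltings]\label{falt}
The lines $\lambda(\B)$, for admissible $\Bb$ on $X_\sigma$, carry hermitian metrics with the
following properties.
\begin{enumerate}[\upshape (i)]
\item For $P\in X_\sigma$, the natural isomorphism
$\lambda(\B)\cong\lambda(\B(-P))\otimes\B|_P$ is an isometry.
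\item If $\deg\B=g-1$ and $H^0(\B)=0$, then $1\in\CC=\lambda(\B)$ satisfies
$\|1\|^{-1}=c_\sigma\|\vartheta\|(\B)$. Here $c_\sigma$ is a constant and $\|\vartheta\|$, the
norm of the theta function, is continuous on $\Pic^{g-1}(X_\sigma)$.
\item For admissible $\Bb$ on $\X$ we have
$\adeg\lambda(\Bb)=\frac12(\Bb\ldot\Bb-\om)+\adeg\lambda(\O_\X)$.
\end{enumerate}
\end{thm}

Let $\Bb$ be admissible on $\X$ of degree $d>2g-2$, so that $H^0(X,\B)$ has dimension
$n=d-g+1$. Write a basis as $s_j=f_je$, where $e$ is a nonzero rational section of $\B$, and
let $x\in K(X)$ be nonconstant. The Wronskian
\begin{equation}\label{Wdef}
 \Wr(s_0\wedge\dots\wedge s_{n-1})=
 \det\left(\frac1{i!}\frac{d^if_j}{dx^i}\right)_{0\le i,j<n}
 e^{\otimes n}\otimes(dx)^{\otimes\binom n2}
\end{equation}
is independent of $e$ and $x$. As a linear map on $\lambda(\B)_K=\det H^0(X,\B)$, it is a
nonzero section $w_\B$ over $X$ of
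\[
 \Nb_\B=n\Bb+\binom n2\om-\pi^*\lambda(\Bb).
\]

To extend $w_\B$ to $\X$ we need divided derivatives along components which may be multiple.
The next lemma is a form of the known integrability of Jacobian derivations, cf.
\cite{Narvaez} and \cite[Theorem~5.1]{BT}.

\begin{lemma}\label{taylor}
Let $A$ be the local ring of $\X$ at the generic point of a vertical prime divisor. There are
$x,\Delta\in A$ such that $dx/\Delta$ generates $\omega$ over $A$ and
$\frac{\Delta^i}{i!}\frac{d^if}{dx^i}\in A$ for all $f\in A$ and $i\ge0$.
\end{lemma}

\begin{proof}
Since $\X$ is regular, it is a local complete intersection. So the discrete valuation ring
$A$ is a localization of some $\O_K[x,y]/(G)$, with $y=(y_1,\dots,y_m)$ and
$G=(G_1,\dots,G_m)$. Order the coordinates so that $\Delta=\det G_y$ has least valuation among
the maximal minors of the Jacobian matrix $(G_x\,|\,G_y)$. Then $\Delta\ne0$ because $X$ is
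smooth, and $dx/\Delta$ generates $\omega$ by \cite[Corollary~6.4.14]{Liu}.

The Taylor map $\tau(f)=\sum_i\frac{\Delta^i}{i!}\frac{d^if}{dx^i}t^i$ is a $K$-algebra
homomorphism $K(X)\to K(X)[[t]]$. Write $\tau(y)=y+\Delta z$, so that $z$ has no constant
term. Expanding $G(x+\Delta t,y+\Delta z)=0$ gives
\[
 z=-G_y^{-1}G_x\,t-\Delta G_y^{-1}Q(t,z),
\]
where $Q$ is a vector of polynomials over $A$ with no terms of degree less than two. By
Cramer's rule, $G_y^{-1}G_x$ and $\Delta G_y^{-1}$ have entries in $A$. By induction, so do all
coefficients of $z$. Thus $\tau$ maps $\O_K[x,y]/(G)$ into $A[[t]]$. A series in $A[[t]]$ whose
constant term is a unit is invertible, so $\tau(A)\subset A[[t]]$.
\end{proof}

\begin{prop}\label{wprop}
The section $w_\B$ has the following properties.
\begin{enumerate}[\upshape (a)]
\item It vanishes to order at most $g^2$ at every point of $X$.
\item We have $\|w_\B\|_{\sup}\le C$, where $C$ depends only on $X$.
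\item It is regular on $\X$. More generally, for every divisor $W$ supported in $\X_v$,
\[
 \dv(w_\B)\ge\ell\,\X_v-nW,\qquad\text{where}\quad
 \ell=(\Bb\ldot W)_v+\tfrac12(W-\om\ldot W)_v.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Given a geometric point $P$, choose a basis $s_0,\dots,s_{n-1}$ with vanishing orders
$a_0<\dots<a_{n-1}\le d$ at $P$. Then $\ord_Pw_\B=\sum_i(a_i-i)$. Each term is at most
$d-(n-1)=g$, and by Riemann--Roch $a_i=i$ for $i<n-g$. This proves (a).

For (b), let $P\in X_\sigma$ with $w_\B(P)\ne0$. Then $a_i=i$ for all $i$, so $\B(-nP)$ has
degree $g-1$ and no sections. By definition of the Arakelov metric,
$\O(-P)|_P\cong\omega|_P$ is an isometry. Applying Theorem~\ref{falt}(i) $n$ times, we get an
isometry
\[
 \lambda(\B)\cong\lambda(\B(-nP))\otimes\bigotimes_{i=0}^{n-1}(\B\otimes\omega^{\otimes i})|_P.
\]
It sends $s_0\wedge\dots\wedge s_{n-1}$ to $\pm1$ tensored with the product of the leading
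coefficients of the $s_i$. This product is the value of~\eqref{Wdef} at $P$, because in a
local coordinate and frame the matrix is triangular at $P$. Hence
$\|w_\B\|(P)=c_\sigma\|\vartheta\|(\B(-nP))$, which is bounded since $\Pic^{g-1}(X_\sigma)$ is
compact.

For (c), take $A,x,\Delta$ as in Lemma~\ref{taylor} and let $e$ generate $\B$ over $A$.
Multiply row $i$ in~\eqref{Wdef} by $\Delta^i$ and replace $dx$ by $dx/\Delta$. This shows that
the Wronskian of sections of $\B$ over $\X$ is regular along every vertical prime divisor.
Since $H^1(\X,\B)$ is finite, $\lambda(\B)$ is a submodule of $\det H^0(\X,\B)$, of index
$\#H^1(\X,\B)$. Therefore $w_\B$ is regular on $\X$.

Now apply this to $\Bb'=\Bb+W$, which has the same generic fiber, metrics and Wronskian as
$\Bb$. The lattices $\lambda(\B')$ and $\lambda(\B)$ agree away from the prime $\mathfrak p_v$,
and their degrees differ by $\ell\log N(v)$ by Theorem~\ref{falt}(iii). So
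$\lambda(\B')=\mathfrak p_v^{-\ell}\lambda(\B)$, and
\[
 0\le\dv(w_{\B'})=\dv(w_\B)+nW-\ell\,\X_v.\qedhere
\]
\end{proof}

\section{Vanishing orders and heights}\label{hts}

For a component $\Gamma_i$ of $\X_v$, let $Y_i$ be the representative of $V_{D,v}-V_i$ modulo
$\Q\X_v$ in which $\Gamma_i$ does not occur. Almost all $Y_i$ are zero. Choose $d_0>2g-2$ such
that $d_0D$ and all $d_0Y_i$ have integer coefficients. From now on $d$ tends to infinity
through the multiples of $d_0$, and $w_d$ and $\Nb_d$ denote $w_\B$ and $\Nb_\B$ for
$\Bb=dD_\X$.

\begin{lemma}\label{asym}
\begin{enumerate}[\upshape (a)]
\item For fixed $\Mb$ we have $(\Nb_d\ldot\Mb)=\frac{d^2}2(\Lb+R\ldot\Mb)+O(d)$.
\item The vertical part of $\dv(w_d)$ is at least $\frac{d^2}2R-dZ$, for a vertical
$\Q$-divisor $Z$ independent of $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Theorem~\ref{falt}(iii) gives
$\Nb_d\equiv ndD_\X+\binom n2\om-\bigl(\frac{d^2}2D_\X^2+O(d)\bigr)F$, so (a) follows
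from~\eqref{LR}.

By~\eqref{Vdef}, $D_\X+Y_i$ is orthogonal to all components of $\X_v$ other than $\Gamma_i$,
and hence to $Y_i$. Thus $(D_\X\ldot Y_i)_v=-(Y_i)_v^2$, and Proposition~\ref{wprop}(c) with
$W=dY_i$ gives
\[
 \ord_{\Gamma_i}w_d\ge b_i\ell=-\frac{d^2}2b_i(Y_i)_v^2-\frac d2b_i(\om\ldot Y_i)_v.
\]
Together with~\eqref{LR}, this proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ht}]
Let $m_d\le g^2$ be the order of $w_d$ along $E$, and put $w'_d=w_d/1_E^{m_d}$, where $1_E$ is
the canonical section of $\O(E)$. Restricting $w'_d$ to $E$ and using Lemma~\ref{asym}(b), we
find
\begin{align*}
 (\Nb_d\ldot E)&=m_dE^2+(\dv(w'_d)\ldot E)_{\mathrm{fin}}-\sum_{P\in E(\CC)}\log\|w'_d\|(P)\\
 &\ge\frac{d^2}2(R\ldot E)+O(d)-\sum_{P\in E(\CC)}\log\|w'_d\|(P).
\end{align*}
By Lemma~\ref{asym}(a), it remains to show that $\limsup d^{-2}\log\|w'_d\|(P)\le0$ for each
$P\in E(\CC)$.

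Given $\eps>0$, choose a small closed disc around $P$, containing no other point of $E(\CC)$,
on which $\omega$ and $\O(d_0D)$ have holomorphic frames with norms in $[e^{-\eps},e^\eps]$.
Together with a unit vector of $\lambda(\Bb)$, they give a frame of $\Nb_d$ with norm in
$[e^{-2\eps d^2},e^{2\eps d^2}]$. On the boundary circle, $\|w'_d\|$ is bounded independently
of $d$ by Proposition~\ref{wprop}(a) and (b). The maximum principle yields
$\log\|w'_d\|(P)\le4\eps d^2+O(1)$, and $\eps$ was arbitrary.
\end{proof}

\section{Proofs of Proposition~\ref{prop-sq} and Theorems~\ref{thm-main}
and~\ref{thm-red}}\label{proofs}

\begin{proof}[Proof of Proposition~\ref{prop-sq}]
We compute $(\Nb_d\ldot\Lb)$ with the section $w_d$. As $\Lb$ has degree $2g$,
\[
 (\Nb_d\ldot\Lb)=(\dv(w_d)^{\mathrm{hor}}\ldot\Lb)+(\dv(w_d)^{\mathrm{ver}}\ldot\Lb)
 -2g\sum_\sigma\int_{X_\sigma}\log\|w_d\|\,\mu_\sigma.
\]
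The first term is nonnegative by Theorem~\ref{thm-ht}. The second is at least
$\frac{d^2}2(R\ldot\Lb)+O(d)$, by Lemma~\ref{asym}(b) and relative semipositivity. Each
integral is at most $\log C$. Dividing by $d^2/2$ and using Lemma~\ref{asym}(a), we obtain
$(\Lb+R\ldot\Lb)\ge(R\ldot\Lb)$, that is, $\Lb^2\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We expand $\Lb^2$ as in~\cite{KM}. A multiple of $D_\X+V_D-\kappa$ is trivial on $X$ and
orthogonal to all vertical divisors, so $D_\X\equiv\kappa-V_D+tF$ for some $t\in\R$. Hence
$D_\X^2-V_D^2=\kappa^2-2(\kappa\ldot V_D)+2t$ and
\[
 \Lb\equiv2g\kappa-(2V_D+U)-\bigl(\kappa^2-2(\kappa\ldot V_D)\bigr)F.
\]
Proposition~\ref{prop-sq} now gives
\[
 0\le\Lb^2=4g(g-1)\kappa^2+(2V_D+U)^2-4g(\kappa\ldot U)
 =\frac g{g-1}\bigl(\om^2-\beta_{D,U}\bigr).\qedhere
\]
\end{proof}

This completes the proof of the main theorem. The proof of Theorem~\ref{thm-red} is local. Its
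part (i) rests on the same bound for effective resistances as \cite[Lemma~2.11]{KM}.

\begin{proof}[Proof of Theorem~\ref{thm-red}]
We work in one fiber $\X_v$ and drop $v$ from the other notation. For
$W=\sum_jb_jW(j)\Gamma_j$, equation~\eqref{Vdef} says that
$(V_i\ldot W)=(\kappa\ldot W)-W(i)$. Put $U_0=-\sum_jb_jV_j^2\,\Gamma_j\ge0$. Comparing
coefficients, we get
\begin{equation}\label{U0}
 2W+\sum_jb_j\bigl(W^2-(W-V_j)^2\bigr)\Gamma_j=U_0+2(\kappa\ldot W)\X_v.
\end{equation}
For $W=V_D$ the left hand side is $2V_D+U_D$, and intersecting with $\kappa$ gives
$(\kappa\ldot U_D)=(\kappa\ldot U_0)$. So the local contribution to $\beta_D$ is
$\frac{1-g}gU_0^2+2(\om\ldot U_0)$, which proves (ii).

If $\X$ is minimal, then $(\om\ldot\Gamma_j)\ge0$ for all $j$, so both summands are
nonnegative. Both vanish exactly when $U_0=0$, that is, when every $V_j$ lies in $\Q\X_v$.
By~\eqref{Vdef} this means that $\X_v$ has only one component. This proves (iii).

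Finally let $\X_v$ be reduced. Fix $i$ and put $c_{jk}=(\Gamma_j\ldot\Gamma_k)$ and
$\rho_j=-(V_j-V_i)^2$. Using~\eqref{U0} for $W=V_D$ and for $W=V_i$, and then adjunction, we
find
\[
 (\Lb_D\ldot\Gamma_i)=(2g\kappa-U_0\ldot\Gamma_i)
 =(\om\ldot\Gamma_i)+2-\sum_{j\ne i}c_{ij}\rho_j
 =2p_a(\Gamma_i)+\sum_{j\ne i}c_{ij}(1-\rho_j).
\]
For $j\ne i$ and $W=V_j-V_i$ we have $\rho_j=W(j)-W(i)$, and so
\[
 \rho_j=-W^2=\sum_{k<l}c_{kl}\bigl(W(k)-W(l)\bigr)^2\ge c_{ij}\rho_j^2.
\]
Hence $\rho_j\le1$ whenever $c_{ij}\ne0$, and (i) follows.
\end{proof}

\section{Examples with non-reduced fibers}\label{nonred}

We return to the divisor $U_D^\flat=\sum_v\sum_i\gamma_{D,i}\Gamma_i$ of
\cite[Definition~2.5 and \S6.2]{KM}. It satisfies $U^\flat_D\le U_D$ if and only if
$\gamma_{D,i}\ge0$ whenever $b_i>1$.

\subsection{Fermat curves}
The only non-reduced fibers to which the theorem is applied in~\cite{KM} are those of the
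Fermat curves of prime exponent $p$. For the divisor $D$ chosen there, every multiple
component has $\gamma_{D,i}=(1+p/2)/p^2>0$, see~\cite[\S6.2]{KM}. So that case is covered by
Theorem~\ref{thm-main} with $U=U_D^\flat$.

\subsection{The multiplicities cannot be omitted}

\begin{prop}\label{counter}
There are $\X$ and $D$ such that $(2g-2)D$ is a canonical $\Q$-divisor, $D_\X$ avoids $T(\X)$
and $\Lb_{D,U_D^\flat}$ is relatively semipositive, but $\om^2<\beta_{D,U_D^\flat}$.
\end{prop}

\begin{proof}
Let $\X'/\Z$ be the genus two model with affine charts $y^2+y=x^5$ and $z^2+u^3z=u$, where
$u=1/x$ and $z=y/x^3$, and let $\om'$ be its dualizing sheaf. This model is smooth except at
the point $(5,x-1,y-2)$, where it is regular. That point is a double point of the integral
fiber $(y-2)^2=(x-1)^5$. Blow it up to get $\Gamma_1$, and call the strict transform of the
fiber $\Gamma_0$. For $j=1,\dots,r-1$, blow up a rational point of $\Gamma_j$ lying on no other
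component to get $\Gamma_{j+1}$. Let $\X$ be the result.

For $1\le j\le r$ put $S_j=\sum_{l=1}^r\min(j,l)\Gamma_l$. Then $\X_5=\Gamma_0+2S_1$ and
$\om=\om'+S_r$. For $1\le j,l\le r$ we have
\begin{gather*}
 (S_j\ldot\Gamma_0)_5=2,\qquad(S_j\ldot\Gamma_l)_5=-\delta_{jl},\qquad
 (S_j\ldot S_l)_5=-\min(j,l),\\
 (\om\ldot\Gamma_0)_5=4,\qquad(\om\ldot\Gamma_l)_5=-\delta_{lr}.
\end{gather*}
So we may take $V_0=\frac12S_r$ and $V_j=\frac12(S_r+S_j)$.

Let $V=\frac94S_r-rS_1$. Since $\X$ is projective, $\omega^{\otimes4}(-8V)$ has a rational
section which is invertible on the finite set $T(\X)$ and at the generic points of $\X_5$. Let
$8D$ be its divisor on $X$. Then $2D$ is a canonical $\Q$-divisor, $D_\X$ avoids $T(\X)$, and we
may take $V_D=V$. We find $\gamma_{D,0}=-r$ and $\gamma_{D,j}=-\frac32j$ for $j\ge1$, so that
\[
 U_D^\flat=-r\Gamma_0-\tfrac32S_r,\qquad 2V_D+U_D^\flat=3S_r-r\X_5.
\]
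On vertical divisors, $\Lb_{D,U_D^\flat}$ therefore has the same degrees as $2\om-3S_r$. These
are $2$ on $\Gamma_0$, $1$ on $\Gamma_r$, $0$ on the other $\Gamma_j$, and $4$ on the other
fibers. Thus it is relatively semipositive. But
\[
 \beta_{D,U_D^\flat}=\bigl(\tfrac92r-5r\bigr)\log5=-\tfrac r2\log5,\qquad
 \om^2=(\om')^2-r\log5,
\]
so $\om^2<\beta_{D,U_D^\flat}$ for large $r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arakelov} S.~Ju.~Arakelov, \emph{Families of algebraic curves with fixed
degeneracies}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{35} (1971), 1269--1293.

\bibitem{BT} A.~Bravo and M.~P.~Tirado Hern\'andez, \emph{Finiteness of leaps in the sense of
Hasse--Schmidt of reduced rings}, arXiv:2409.19093.

\bibitem{Burnol} J.-F.~Burnol, \emph{Weierstrass points on arithmetic surfaces}, Invent. Math.
\textbf{107} (1992), 421--432.

\bibitem{Faltings} G.~Faltings, \emph{Calculus on arithmetic surfaces}, Ann. of Math.
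\textbf{119} (1984), 387--424.

\bibitem{deJong} R.~de Jong, \emph{Arakelov invariants of Riemann surfaces}, Doc. Math.
\textbf{10} (2005), 311--329.

\bibitem{KM} U.~K\"uhn and J.~S.~M\"uller, \emph{Lower bounds on the arithmetic
self-intersection number of the relative dualizing sheaf on arithmetic surfaces},
arXiv:1205.3274.

\bibitem{Lang} S.~Lang, \emph{Introduction to Arakelov theory}, Springer, New York, 1988.

\bibitem{Liu} Q.~Liu, \emph{Algebraic geometry and arithmetic curves}, Oxford University
Press, Oxford, 2002.

\bibitem{Narvaez} L.~Narv\'aez-Macarro, \emph{On the modules of $m$-integrable derivations in
non-zero characteristic}, Adv. Math. \textbf{229} (2012), 2712--2740.

\bibitem{ZhangPos} S.~Zhang, \emph{Positive line bundles on arithmetic surfaces}, Ann. of
Math. \textbf{136} (1992), 569--587.

\bibitem{ZhangAdm} S.~Zhang, \emph{Admissible pairing on a curve}, Invent. Math. \textbf{112}
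(1993), 171--193.

\end{thebibliography}
\end{document}
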